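\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\overline{\lambda}}
\newcommand{\pM}{\hat p_{M}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf A Short Proof of the Cutoff Theorem for Monitoring in a Changing Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal faces a hidden two-state Markov environment and learns about it only by monitoring for infractions. Che, Kim, and Mierendorff (2024) show that her optimal policy is a cutoff rule, locate the cutoff in three parameter regions, and derive its comparative statics. We give a short, self-contained proof of their entire theorem. The proof works with a normalized second derivative of the value function. This quantity solves a homogeneous linear equation in which the unknown value of a detection does not appear, and it decays as the belief moves away from the cutoff. One construction then covers all three regions, and optimality follows from the sign of one integral. As a by-product, we obtain the Whittle index of the problem in closed form.
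\end{abstract}

\section{Introduction}

An inspector who directs her effort by past detections also determines what she will know tomorrow. When the underlying risk is fixed, her problem is the exponential bandit of \citet{KRC}, whose solution is short. When the risk keeps changing, as it does with tax schemes or software exploits, the problem is harder. A detection reveals today's state but does not settle the future. The continuation value after a detection is therefore unknown, and it enters the optimality equation at every belief.

\citet{CKM}, henceforth CKM, solve this problem. Their main theorem says that the principal monitors when her belief exceeds a cutoff, and that at intermediate infraction rates she holds the belief at the cutoff by partial monitoring. Their proof treats the value after a detection as a shooting parameter. It determines this parameter and the cutoff separately in three regions, compares solutions of differential equations across parameter values, and verifies optimality region by region. The argument takes six propositions and more than a dozen lemmas and claims.

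This paper proves the same theorem from one calculus identity and three short propositions. Three observations account for the saving.

First, differentiating the optimality equation twice removes the unknown continuation value. Let $\beta$ be the infraction rate, $c$ the cost of monitoring, and $V$ the value function. The normalized curvature $m(p)=\beta p^2(1-p)V''(p)/c$ solves
\[
 (\text{drift of the belief})\times m'(p)=k(p)\,m(p),
\]
where $k$ is an explicit positive function that is the same whether or not the principal monitors.

Second, the gain from monitoring, divided by $p$, has derivative $c(1-m)/p^2$. Single crossing thus follows from $m<1$. Because $k$ is positive, $m$ decays on both sides of the cutoff, where it is at most one, so the inequality is immediate.

Third, we fix the cutoff and solve for the cost that makes it optimal. This cost is given by a formula. Two different cutoffs cannot be optimal at the same cost, so the formula is monotone in the cutoff. The three regions and the comparative statics can then be read from it.

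\subsection*{Related Literature}

The model and the theorem are due to CKM, and theirs is the only earlier proof that we know. We use none of their results, but several ingredients have counterparts in their paper. Our boundary values for $m$ restate the necessary conditions of their Appendix A.1. Below the cutoff, the auxiliary function $\delta$ of their verification argument is a multiple of $m-1$. The curvature $c/(\beta p^2(1-p))$ by which we normalize is that of a value function on an interval of indifference. It appears in their Appendix B, and the same indifference equation underlies the symmetric equilibrium of \citet{KRC}. What we add is the equation for $m$ and its use to construct and verify the solution in a single step.

Solving for the price that supports a given threshold is a standard device for restless bandits; see \citet{Whittle}, \citet{LiuZhao}, and \citet{NM20}. The discrete-time counterpart of the present problem is a channel observed with one-sided errors. For that model, \citet{LWZ} prove threshold optimality and indexability under restrictions on the discount factor, while \citet{NM26} verifies sufficient conditions in several threshold regimes and studies the remaining one numerically.

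Finally, threshold theorems are known for the search for a target that moves between two sites, in continuous time \citep{Weber} and in discrete time \citep{Li}. Those problems end at the first detection, so they involve no unknown continuation value. We cite all of this work for comparison only.

\section{The Model}\label{sec:model}

\subsection{The Environment and the Belief}

We use CKM's model with exogenous infractions. A hidden state $\omega_t\in\{H,L\}$ leaves $L$ at rate $\rho_L>0$ and leaves $H$ at rate $\rho_H>0$. Write $\alpha:=\rho_L+\rho_H$. Infractions occur only in state $H$, at rate $\beta>0$ (CKM's $\lambda x$). A principal who monitors with intensity $y_t\in[0,1]$ pays the flow cost $cy_t$, where $c>0$, and detects and stops an infraction with probability $y_t$.

Let $p_t$ be her belief that the state is $H$. Given her information, detections arrive with intensity $\beta p_ty_t$, and each one sends the belief to $1$. Between detections, $\dot p_t=f(p_t,y_t)$, where
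\[
 f(p,y):=h(p)-\beta p(1-p)y,\qquad h(p):=\rho_L(1-p)-\rho_Hp .
\]
Write $g(p):=f(p,1)$. For $p\in(0,1)$,
\[
 f(p,y)=\beta p(1-p)\,[z(p)-y],\qquad
 z(p):=\frac{h(p)}{\beta p(1-p)}=\frac1\beta\Big(\frac{\rho_L}{p}-\frac{\rho_H}{1-p}\Big).
\]
The function $z$ decreases strictly from $+\infty$ to $-\infty$. Define $\pi_1<\pi_0$ by $z(\pi_1)=1$ and $z(\pi_0)=0$. Then $\pi_0=\rho_L/\alpha$, and $\pi_1$ depends continuously on $\beta$. On $[0,1]$, $h(p)$ has the sign of $\pi_0-p$, and $g(p)$ has the sign of $\pi_1-p$.

\subsection{Policies and Payoffs}

A \emph{policy} is a $[0,1]$-valued process $(y_t)$ that is predictable with respect to the history of detections. Each undetected infraction costs the principal $1$, and she discounts at rate $r>0$. Her expected loss is
\[
 \E\int_0^\infty e^{-rt}\big[cy_t+\beta(1-y_t)\mathbf 1_{\{\omega_t=H\}}\big]dt
 =\E\int_0^\infty e^{-rt}\beta\,\mathbf 1_{\{\omega_t=H\}}\,dt-U,
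\]
where
\[
 U:=\E\int_0^\infty e^{-rt}(\beta p_t-c)\,y_t\,dt .
\]
The first term on the right does not depend on the policy, so she maximizes $U$. The \emph{value function} is the supremum of $U$, as a function of the prior $p_0$. The myopic cutoff is $\pM:=c/\beta$.

\paragraph{Admissibility.} A rule $p\mapsto y(p)$ is \emph{admissible}, and then defines a policy, if $\dot p=f(p,y(p))$ has an absolutely continuous solution from every starting point. A \emph{cutoff rule} with cutoff $q\in(0,1]$ sets $y(p)=0$ for $p<q$ and $y(p)=1$ for $p>q$. Its admissibility is in question only at $q$, and there are two possibilities.
\begin{enumerate}[label=(A\arabic*)]
\item If $q>\pi_0$ or $q<\pi_1$, then near $q$ the drift has one sign and is bounded away from zero, whatever the action. The belief spends zero time at $q$, and every choice of $y(q)$ is admissible.
\item If $\pi_1\le q\le\pi_0$, then $h>0$ below $q$ and $g<0$ above $q$. A belief at $q$ must therefore stay there until the next detection. The rule is admissible if and only if $f(q,y(q))=0$, that is, $y(q)=z(q)$.
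\end{enumerate}

\section{Analysis of the Optimal Policy}\label{sec:analysis}

\subsection{The Cutoff Theorem}

For $V\in C^1[0,1]$, define the gain from monitoring by
\begin{equation}\label{eq:Gamma}
 \Gamma(p):=\beta p-c+\beta p\,\big[V(1)-V(p)-(1-p)V'(p)\big].
\end{equation}
The Hamilton--Jacobi--Bellman (HJB) equation is then
\begin{equation}\label{eq:HJB}
 rV(p)-h(p)V'(p)=\max\{\Gamma(p),0\}.
\end{equation}
The result to be proved is Theorem 1 of CKM.

\begin{thm}\label{thm:main}
Fix $c>0$. There are thresholds $c<\lo<c/\pi_0<\hi\le\infty$ such that, for every $\beta>0$, the optimal policy is a cutoff rule whose cutoff $\hat p$ is located as follows.
\begin{enumerate}[label=\textsf{Case \arabic*:},leftmargin=*]
\item If $\beta\le\lo$, then $\pi_0\le\hat p<\pM$, except that $\hat p=\pM=1$ at $\beta=c$.
\item If $\beta\ge\hi$, then $\hat p=\pM\le\pi_1$.
\item If $\lo<\beta<\hi$, then $\pi_1<\hat p<\pi_0$ and $\hat p<\pM$.
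\end{enumerate}
The action at the cutoff is $z(\hat p)\in(0,1)$ in \textsf{Case 3}. In the other cases it is arbitrary, except that it is $0$ when $\hat p=\pi_0$ and $1$ when $\hat p=\pi_1$. Both thresholds increase with $c$, strictly while finite. The cutoff is continuous in $(c,\beta)$, increasing in $c$, and decreasing in $\beta$, strictly so while $\beta>c$. It equals $\pi_0$ at $\beta=\lo$ and $\pi_1$ at $\beta=\hi$.
\end{thm}
\begin{proof}
See Appendix \ref{sec:proof}.
\end{proof}

\begin{rem}
The statement makes two boundary matters explicit. First, $\hi=\infty$ when $c\ge\rho_L$, as in CKM's appendix. Second, CKM's proof takes $\beta>c$. We also cover $\beta\le c$, where monitoring never pays and $\hat p=1$. At the single value $\beta=c$, the strict inequality $\hat p<\pM$ in their statement must be read as an equality. We also show that the optimal policy is unique, up to null sets, among all history-dependent policies.
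\end{rem}

\subsection{Curvature and the Supporting Cost}\label{sec:defs}

We now define the objects used in the proof. Let
\[
 k(p):=r+\rho_L\frac{2-p}{p}+\rho_H\frac{p}{1-p}\;>\;r .
\]
For a candidate cutoff $q\in(0,1)$, set
\begin{equation}\label{eq:mpm}
 (m_-,m_+):=
 \begin{cases}
  \big(0,\ 1/(1-z(q))\big) & \text{if } q\ge\pi_0,\\
  \big(1/z(q),\ 0\big) & \text{if } q\le\pi_1,\\
  (1,\ 1) & \text{if } \pi_1<q<\pi_0 .
 \end{cases}
\end{equation}
In every case $m_-,m_+\in[0,1]$, and
\begin{equation}\label{eq:match}
 z(q)\,m_-+(1-z(q))\,m_+=1 .
\end{equation}
The candidate normalized curvature is
\begin{equation}\label{eq:m}
 m_q(p):=
 \begin{cases}
  m_-\exp\big(-\int_p^q k(u)/h(u)\,du\big) & \text{for } 0<p<q,\\[4pt]
  m_+\exp\big(-\int_q^p k(u)/|g(u)|\,du\big) & \text{for } q<p<1,
 \end{cases}
\end{equation}
where a branch with zero coefficient is read as zero. If $m_->0$, then $h>0$ on $[0,q]$. If $m_+>0$, then $g<0$ on $[q,1]$. Hence $m_q$ is well defined, and
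\begin{equation}\label{eq:mbound}
 0\le m_q(p)<1\qquad\text{for all } p\ne q .
\end{equation}
Note that $m_q$ does not depend on $c$. The \emph{supporting cost} of $q$ is
\begin{equation}\label{eq:I}
 I(q,\beta):=\beta\Big/\Big(1+\int_q^1\frac{1-m_q(s)}{s^2}\,ds\Big).
\end{equation}
For $\beta>c$, the optimal cutoff will be the unique solution of $I(\hat p,\beta)=c$.

The proof needs no justification for the guess \eqref{eq:mpm}, but the guess is easy to motivate. Condition \eqref{eq:match} will say that the HJB equation can be differentiated across the cutoff. One further condition comes from each case.

\paragraph{\textsf{Case 1}: Low infraction rates.} Below a cutoff $q\ge\pi_0$, the principal never monitors again. Her value there is zero, so $m_-=0$.

\paragraph{\textsf{Case 2}: High infraction rates.} Above a cutoff $q\le\pi_1$, she monitors forever. Her value there is affine in the belief, so $m_+=0$.

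\paragraph{\textsf{Case 3}: Intermediate infraction rates.} Here \eqref{eq:match} expresses $1$ as a weighted average of $m_-$ and $m_+$. Single crossing allows neither to exceed $1$, so both equal $1$.

\section{Discussion}\label{sec:discussion}

This section records two consequences of \eqref{eq:I}. Neither is used in the proof of Theorem \ref{thm:main}.

\subsection{The Whittle Index in Closed Form}

CKM define the Whittle index of an arm implicitly, as the inverse of the map $c\mapsto\hat p$. That inverse is $I(\cdot,\beta)$. It equals $\beta q$ for $q\le\pi_1$, and it is elementary for $q>\pi_1$ as well. Write $g(p)=\beta(p-\pi_1)(p-\pi_2)$, where $\pi_2>1$, and set
\[
 \phi(p):=(p-\pi_1)^{-\mu}(\pi_2-p)^{1+\mu},\qquad \mu:=\frac{r+\beta\pi_1}{\beta(\pi_2-\pi_1)} .
\]
Then $\phi''>0$ and $g\phi'=(r+\beta p)\phi$ on $(\pi_1,1]$. The latter makes $rV-hV'-\Gamma$ affine when $V=\phi$. By Lemma \ref{lem:identity} below, $p^2(1-p)\phi''(p)$ solves $gm'=km$, so it is proportional to $m_q$ on $(q,1)$. Integration by parts in \eqref{eq:I} gives
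\begin{equation}\label{eq:closed}
 \frac{\beta}{I(q,\beta)}=\frac1q-m_+\,\frac{\phi(1)-\phi(q)-(1-q)\phi'(q)}{q^2(1-q)\,\phi''(q)}
 \qquad\text{for } q>\pi_1 .
\end{equation}

\subsection{The Fixed-State Limit}

As $\rho_L,\rho_H\to0$, we have $\pi_1\to0$, $\pi_2\to1$, $\mu\to r/\beta$, and $m_+\to1$. Formula \eqref{eq:closed} then gives $I\to\beta q(1+\mu)/(\mu+q)$. Setting this limit equal to $c$ yields the cutoff $\mu c/[(1+\mu)\beta-c]$, which is the single-agent cutoff of \citet{KRC}.

\section{Conclusion}

The unknown value of a detection affects only the affine terms of the HJB equation on each side of the cutoff. It can therefore be determined last, after the curvature of the value function has been found. In this order, the three cases of the cutoff theorem differ only in the boundary values \eqref{eq:mpm}. The argument uses the fact that a detection always moves the belief to the same point, and we make no claim about inconclusive signals.

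\appendix

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has three steps.
\begin{enumerate}
\item \textbf{Construct a solution.} For each $q$, we solve the HJB equation at the cost $c=I(q,\beta)$, with $\Gamma$ changing sign at $q$ (Section \ref{sec:construct}).
\item \textbf{Verify optimality.} Such a solution is the value function, and it identifies all optimal policies (Section \ref{sec:verify}).
\item \textbf{Invert the supporting cost.} The function $I$ is continuous and increasing, which yields the remaining assertions (Section \ref{sec:statics}).
\end{enumerate}

\subsection{Construction of the Value Function}\label{sec:construct}

\begin{lem}\label{lem:identity}
Let $V$ be three times differentiable on an open subinterval of $(0,1)$, define $\Gamma$ by \eqref{eq:Gamma}, and put $m:=\beta p^2(1-p)V''/c$. On that interval, for every constant $y$,
\begin{align}
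 (\Gamma/p)'&=c\,(1-m)/p^2, \label{eq:first}\\
 (rV-hV'-y\Gamma)''&=\frac{c}{\beta p^2(1-p)}\,\big[k\,m-f(p,y)\,m'\big]. \label{eq:second}
\end{align}
\end{lem}

\begin{proof}
From \eqref{eq:Gamma}, $(\Gamma/p)'=c/p^2-\beta(1-p)V''$, which is \eqref{eq:first}. Equivalently, $p\Gamma'-\Gamma=c(1-m)$, and so $\Gamma''=-cm'/p$. Since $h'=-\alpha$, the left side of \eqref{eq:second} equals $(r+2\alpha)V''-hV'''+ycm'/p$. Substituting $V''=cm/(\beta p^2(1-p))$ turns this into
\[
 \frac{c}{\beta p^2(1-p)}\Big\{\Big[r+2\alpha+\frac{2h}{p}-\frac{h}{1-p}\Big]m-\big[h-\beta p(1-p)y\big]m'\Big\}.
\]
The second bracket is $f(p,y)$. The first is $k$, because $h/p=\rho_L/p-\alpha$ and $h/(1-p)=\rho_L-\rho_Hp/(1-p)$.
\end{proof}

\begin{prop}\label{prop:construct}
Let $q\in(0,1)$ and $c=I(q,\beta)$. Then \eqref{eq:HJB} has a solution $V\in C^1[0,1]$ for which $\Gamma(p)$ has the sign of $p-q$.
\end{prop}

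\begin{proof}
We have $k/h=2/p+O(1)$ near $0$ and $k/|g|=1/(1-p)+O(1)$ near $1$. By \eqref{eq:m}, $m_q/(p^2(1-p))$ is therefore bounded. Integrating twice, choose any $V\in C^1[0,1]$ with
\[
 V''(p)=\frac{c\,m_q(p)}{\beta p^2(1-p)}\qquad\text{for } p\in(0,1)\setminus\{q\}.
\]

\noindent\textsc{Step 1}: \textbf{Single crossing.} By \eqref{eq:Gamma} and \eqref{eq:I}, $\Gamma(1)=\beta-c=c\int_q^1(1-m_q(s))s^{-2}ds$. Integrating \eqref{eq:first} down from $1$ gives
\[
 \frac{\Gamma(p)}{p}=c\int_q^p\frac{1-m_q(s)}{s^2}\,ds\qquad\text{for } p\in(0,1].
\]
By \eqref{eq:mbound}, this has the sign of $p-q$. Also, $\Gamma(0)=-c<0$.

\medskip
\noindent\textsc{Step 2}: \textbf{The residual is affine.} The function $R:=rV-hV'-\max\{\Gamma,0\}$ is continuous on $[0,1]$. By \eqref{eq:m}, $hm_q'=km_q$ below $q$ and $gm_q'=km_q$ above $q$. Step 1 and \eqref{eq:second}, with $y=0$ and $y=1$ respectively, show that $R$ is affine on each side of $q$. To compare the two slopes, note that $h(q)V''(q\pm)=(c/q)z(q)m_\pm$, and that $\Gamma'(q+)=(c/q)(1-m_+)$ by \eqref{eq:first} and $\Gamma(q)=0$. Hence
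\begin{align*}
 R'(q+)-R'(q-)&=-h(q)\big[V''(q+)-V''(q-)\big]-\Gamma'(q+)\\
 &=\frac cq\,\big[z(q)m_-+(1-z(q))m_+-1\big],
\end{align*}
which is zero by \eqref{eq:match}. So $R$ is affine on $[0,1]$.

\medskip
\noindent\textsc{Step 3}: \textbf{Removing the residual.} Adding $A+Bp$ to $V$ leaves $\Gamma$ unchanged and adds $(rA-\rho_LB)+(r+\alpha)Bp$ to $R$. Choose $B$ to cancel the slope of $R$, and then $A$ to cancel its intercept. The resulting function solves \eqref{eq:HJB}.
\end{proof}

\subsection{Verification}\label{sec:verify}

This step is the usual verification argument.

\begin{prop}\label{prop:verify}
Let $q\in(0,1]$. Suppose that $V\in C^1[0,1]$ solves \eqref{eq:HJB} and that $\Gamma(p)$ has the sign of $p-q$ for all $p\neq q$. Then $V$ is the value function. A policy is optimal if and only if, almost surely and for almost every $t$, it has $y_t=1$ when $p_t>q$ and $y_t=0$ when $p_t<q$.
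\end{prop}

\begin{proof}
Fix any policy. Between detections, $V(p_t)$ changes at the rate $f(p_t,y_t)V'(p_t)$. At a detection it jumps to $V(1)$, and detections have the bounded intensity $\beta p_ty_t$. By \eqref{eq:Gamma}, the expected rate of change is
\[
 f(p,y)V'+\beta py\,[V(1)-V]=hV'+y\Gamma-(\beta p-c)y .
\]
Apply Dynkin's formula to $e^{-rt}V(p_t)$, let $t\to\infty$, and use \eqref{eq:HJB}. Since $V$ and $V'$ are bounded, we obtain
\[
 V(p_0)-U=\E\int_0^\infty e^{-rt}\big[\max\{\Gamma(p_t),0\}-y_t\Gamma(p_t)\big]dt\;\ge\;0 .
\]
When $p_t\ne q$, the integrand vanishes exactly if $y_t$ is as stated. Times with $p_t=q$ contribute nothing: if $q<1$, then $\Gamma(q)=0$ by continuity, and if $q=1$, those times form a null set by (A1). Finally, an admissible cutoff rule with cutoff $q$ exists by (A1) and (A2), so the bound $V(p_0)$ is attained.
\end{proof}

\subsection{Comparative Statics}\label{sec:statics}

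Since $1+\int_q^1s^{-2}ds=1/q$, \eqref{eq:mbound} and \eqref{eq:I} give
\begin{equation}\label{eq:Ibound}
 \beta q\le I(q,\beta)<\beta,\qquad\text{with } I(q,\beta)=\beta q \text{ if and only if } q\le\pi_1 .
\end{equation}

\begin{prop}\label{prop:index}
The function $I$ is continuous on $(0,1)\times(0,\infty)$ and strictly increasing in each argument, and $I(\cdot,\beta)$ maps $(0,1)$ onto $(0,\beta)$.
\end{prop}

\begin{proof}
For $q<s<1$, we have $m_q(s)=0$ if $q\le\pi_1$, and otherwise
\begin{equation}\label{eq:mright}
 m_q(s)=\frac{1}{\max\{1,\,1-z(q)\}}\exp\Big(-\int_q^s\frac{k(u)}{|g(u)|}\,du\Big).
\end{equation}

\noindent\textbf{Continuity.} Expression \eqref{eq:mright} is continuous in $(q,\beta)$ where $q>\pi_1$. Because $k>r$ and $|g(u)|\le(\alpha+\beta)(u-\pi_1)$, it is at most $[(q-\pi_1)/(s-\pi_1)]^{r/(\alpha+\beta)}$, which vanishes at the boundary $q=\pi_1$. Thus $m_q(s)$ is continuous in $(q,\beta)$ on $\{q<s\}$, and $I$ is continuous by bounded convergence.

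\medskip
\noindent\textbf{Monotonicity in $\beta$.} Raising $\beta$ lowers $g$. It therefore preserves the condition $q>\pi_1$ and raises $|g|$ on $[q,s]$. It also moves $z(q)$ toward zero and leaves $k$ unchanged. So $m_q(s)$ weakly rises, the denominator in \eqref{eq:I} weakly falls, and $I$ strictly rises.

\medskip
\noindent\textbf{Monotonicity in $q$.} Suppose that $I(q,\beta)=I(q',\beta)$, and call this number $c$. By Proposition \ref{prop:verify}, the solutions that Proposition \ref{prop:construct} provides for $q$ and $q'$ both equal the value function at cost $c$. They share the same $\Gamma$, which has only one zero, so $q=q'$. Thus $I(\cdot,\beta)$ is continuous and injective. By \eqref{eq:Ibound}, it tends to $0$ as $q\to0$ and to $\beta$ as $q\to1$. It is therefore an increasing bijection onto $(0,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\beta>c$, let $\hat p$ be the unique solution of $I(\hat p,\beta)=c$, and take $V$ from Proposition \ref{prop:construct}. If $\beta\le c$, let $\hat p=1$ and $V=0$; then $\Gamma(p)=\beta p-c$ is negative for $p<1$, and \eqref{eq:HJB} holds. In both cases, Proposition \ref{prop:verify} shows that the optimal policy is the cutoff rule with cutoff $\hat p$. The assertions about the action at $\hat p$ are (A1) and (A2), given the location of $\hat p$, which we now determine.

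By Proposition \ref{prop:index}, in both cases,
\begin{equation}\label{eq:sign}
 \sgn(\hat p-q)=\sgn\big(c-I(q,\beta)\big)\qquad\text{for every } q\in(0,1).
\end{equation}
The sets of $(c,\beta)$ on which $\hat p>q$ and on which $\hat p<q$ are thus open, so $\hat p$ is continuous. For $\beta>c$, taking $q$ to be the current cutoff in \eqref{eq:sign} shows that raising $c$ or lowering $\beta$ strictly raises the cutoff.

\medskip
\noindent\textbf{Comparison with $\pi_0$.} Since $\pi_0>\pi_1$, \eqref{eq:Ibound} gives $I(\pi_0,c)<c<I(\pi_0,c/\pi_0)$. By Proposition \ref{prop:index}, there is a unique $\lo\in(c,c/\pi_0)$ with $I(\pi_0,\lo)=c$, and it increases strictly with $c$. By \eqref{eq:sign}, $\hat p-\pi_0$ has the sign of $\lo-\beta$.

\medskip
\noindent\textbf{Comparison with $\pi_1$.} Let $\beta>c$. Since $I(\pi_1,\beta)=\beta\pi_1$, \eqref{eq:sign} shows that $\hat p-\pi_1$ has the sign of $c/\beta-\pi_1$. This is the sign of
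\[
 -\beta\,g(c/\beta)=c\rho_H-(\beta-c)(\rho_L-c),
\]
and hence the sign of $\hi-\beta$, where
\[
 \hi:=c+\frac{c\rho_H}{\rho_L-c}\quad\text{if } c<\rho_L,\qquad \hi:=\infty\quad\text{otherwise}.
\]
This threshold exceeds $c+c\rho_H/\rho_L=c/\pi_0$, and it increases with $c$, strictly while finite.

\medskip
\noindent\textbf{Comparison with $\pM$.} If $\beta>c$, then \eqref{eq:Ibound} gives $c=I(\hat p,\beta)\ge\beta\hat p$. So $\hat p\le\pM$, with equality exactly when $\hat p\le\pi_1$. If $\beta\le c$, then $\hat p=1\le\pM$, with equality only at $\beta=c$.

\medskip
These three comparisons give \textsf{Cases 1}--\textsf{3} and the values of $\hat p$ at $\beta=\lo$ and $\beta=\hi$.
\end{proof}

\end{document}
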